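\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\title{A short existence proof for fully nonlinear mean field games with nondifferentiable Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

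\begin{document}
\maketitle

\begin{abstract}
Sales and Smears proved that stationary fully nonlinear mean field games with nondifferentiable Hamiltonians have solutions on bounded convex domains when the diffusion is uniformly elliptic and satisfies the Cordes condition.
We give a short proof of their theorem under the same hypotheses, including the \emph{a priori} bounds, the equivalence of the two notions of solution, and uniqueness for strictly monotone couplings.
The density of players is obtained as a supergradient of a concave functional, so no Kolmogorov--Fokker--Planck equation has to be solved.
Concavity follows from a comparison principle, which we prove by one projection in $H^1_0$, without regularization, Calder\'on--Zygmund theory or the Aleksandrov--Bakelman--Pucci principle.
The diffusion coefficient at equilibrium is produced by one Hahn--Banach extension in~$L^1$.

\medskip
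\noindent\textbf{Keywords.} Mean field games, partial differential inclusions, Cordes condition, comparison principle, obstacle problem.

\medskip
\noindent\textbf{Mathematics Subject Classification.} 35Q89, 49N80, 35B50, 49J53.
\end{abstract}

\section{Introduction}

\subsection{Mean field games with controlled diffusion}

Mean field games (MFG) go back to Lasry \& Lions~\cite{LL} and to Huang, Malham\'e \& Caines~\cite{HMC}.
They describe equilibria among many small players by coupling a Hamilton--Jacobi--Bellman (HJB) equation for a value function $u$ to a Kolmogorov--Fokker--Planck (KFP) equation for a density $m$.
Suppose that players enter a bounded domain $\Omega\subset\R^d$ at a rate $G$, control their diffusion, and leave at the boundary.
The stationary system is then
\begin{subequations}\label{eq:formal}
\begin{alignat}{2}
H(x,D^2u)&=F[m] &\quad&\text{in }\Omega,\\
-D^2:(\overline a\,m)&=G,\qquad -\overline a\in\partial_MH(x,D^2u) &&\text{in }\Omega,\\
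u=m&=0 &&\text{on }\partial\Omega,
\end{alignat}
\end{subequations}
where $F$ is the coupling and $D^2:$ is the double divergence.
The Hamiltonian $H(x,M)$ is convex in the matrix $M$ but may have corners.
Its subdifferential $\partial_MH$ therefore stands in place of a derivative, and the coefficient $\overline a$ is one of the unknowns.

Lacker~\cite{Lacker} constructed equilibria with controlled diffusion by probabilistic methods.
On the PDE side, Andrade \& Pimentel~\cite{AP} treated fully nonlinear systems with a potential, and Chowdhury, Jakobsen \& Krupski~\cite{CJK} treated differentiable Hamiltonians acting on a single diffusion operator.
Osborne \& Smears~\cite{OS24,OS25} developed partial differential inclusions (PDI) for quasilinear games with nondifferentiable Hamiltonians.

\subsection{The theorem of Sales and Smears}

Sales \& Smears~\cite{SS25} showed that~\eqref{eq:formal} has a solution with $u\in H^2(\Omega)\cap H^1_0(\Omega)$ and $m\in L^2(\Omega)$ if $\Omega$ is convex, the diffusion is uniformly elliptic and satisfies the Cordes condition~\cite{Cordes}, $G$ is nonnegative, and $F$ is completely continuous.
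To do so they introduced a variational inequality (VI), which is equivalent to the inclusion and is stable under weak convergence of the density.
Their results are restated in Section~\ref{sec:main}.

Their proof has three substantial parts.
The equivalence is derived from a measurable selection theorem, a weak-$*$ closure property of the selections, and a minimax argument.
The HJB and KFP equations are then solved separately, by the theorems of Browder--Minty and Ne\v{c}as.
Finally, the sign of the density comes from a comparison principle that builds on~\cite{SSZ}.
That principle is proved by mollifying the coefficients, approximating $\Omega$ by $C^{1,1}$ convex domains, applying the $W^{2,d}$ Calder\'on--Zygmund theory and the Aleksandrov--Bakelman--Pucci (ABP) principle, and passing to the limit.
Kakutani's theorem completes the argument.

We know of no other proof of this theorem.
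A sequel~\cite{SS26} treats nonseparable Hamiltonians with a different notion of solution, of viscosity type.
We have seen only part of the sequel, and all comparisons below are with~\cite{SS25}.

\subsection{Approach to the proof and relation to earlier work}

The theorems in this paper are due to Sales and Smears.
Our contribution is a simpler proof, which uses none of their lemmas and rests on three observations.

First, comparison follows directly from the inequality $\norm{D^2v}_{L^2}\le\norm{\Delta v}_{L^2}$ on convex domains.
Under the Cordes condition, a supersolution minus a subsolution is a function $z$ with $\Delta z\le\kappa|D^2z|$ for some $\kappa<1$.
The largest subharmonic function $\phi$ below $z$ then satisfies the two-sided bound $|\Delta\phi|\le\kappa|D^2\phi|$.
This forces $\phi=0$, and hence $z\ge0$.
The use of a contact set is modelled on the ABP argument, with the convex envelope replaced by the subharmonic one.
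We construct $\phi$ by the projection device from Gustafsson's proof~\cite{Gustafsson} of the Lewy--Stampacchia inequality for the obstacle problem.
We have not seen this device applied to the Cordes comparison principle.

Second, let $U(g)$ solve the HJB equation with right-hand side $g$, and set $J(g)=\pair{G}{U(g)}$.
By comparison, $J$ is nondecreasing and concave on $L^2(\Omega)$, and a change of variable turns the VI into the statement that $m$ is a supergradient of $J$ at $F[m]$.
Supergradients exist because $J$ is concave and continuous.
They are nonnegative because $J$ is nondecreasing, and bounded because $J$ is Lipschitz.
These facts replace the theory of the KFP equation.
Viewing the density as a variable dual to the HJB equation is classical in control theory and in MFG~\cite{FV,LL}.

Third, the VI says that the linear map $mD^2v\mapsto\pair Gv$ is dominated by a convex integral functional on $L^1$.
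Any dominated extension of this map is an admissible coefficient $-\overline a$, including on the set where $m$ vanishes.
This is a direct version of the subdifferential calculus for integral functionals, cf.~\cite{Rockafellar}.

From~\cite{SS25} we keep the VI itself and the use of Kakutani's theorem in the weak topology of $L^2(\Omega)$.
The HJB equation is solved by the renormalization of Smears \& S\"uli~\cite{SmS}, written as a contraction in the manner of Campanato~\cite{Campanato}; see also the survey~\cite{Sprekeler}.
Uniqueness follows from the usual Lasry--Lions argument, as in~\cite{SS25}.

Section~\ref{sec:notation} fixes the setting and lists the classical results that we quote.
The theorems are stated in Section~\ref{sec:main}.
We prove the equivalence in Section~\ref{sec:equiv}, comparison and solvability for the HJB equation in Section~\ref{sec:cordes}, and existence and uniqueness in Section~\ref{sec:exist}.

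\section{Notation and setting}\label{sec:notation}

Throughout, $\Omega\subset\R^d$, $d\ge1$, is nonempty, bounded and open.
We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the $L^2(\Omega)$ inner product and norm, $L^2_+(\Omega)$ for the cone of nonnegative functions, and $w^\pm=\max\{\pm w,0\}$.
Relations between functions are understood almost everywhere.
The space $\Sym$ of real symmetric $d\times d$ matrices carries the Frobenius product $M:N$ and norm $|M|$.
The space $V=H^2(\Omega)\cap H^1_0(\Omega)$ carries the $H^2$ norm.
We fix a map $F\colon L^2(\Omega)\to L^2(\Omega)$ and a functional $G\in V^*$.

\subsection{The Hamiltonian and the two formulations}

Let $\cA$ be a nonempty compact metric space.
Let $a\colon\overline\Omega\times\cA\to\Sym$ and $f\colon\overline\Omega\times\cA\to\R$ be continuous, with $a$ positive semidefinite.
Define
\begin{equation}\label{eq:H}
H(x,M)=\max_{\alpha\in\cA}\{-a(x,\alpha):M-f(x,\alpha)\},\qquad H[v]=H(\cdot,D^2v).
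\end{equation}
In the variable $M$, the function $H$ is convex and Lipschitz with constant $L=\sup|a|$.
In particular, $H[v]\in L^2(\Omega)$ for $v\in V$.
The subdifferential is
\[
\partial_MH(x,M)=\{A\in\Sym : A:N\le H(x,M+N)-H(x,M)\ \text{ for all }N\in\Sym\}.
\]

A \emph{PDI solution} is a pair $(u,m)\in V\times L^2(\Omega)$ with $H[u]=F[m]$ for which there is an $\overline a\in L^\infty(\Omega;\Sym)$ such that
\begin{equation}\label{eq:PDI}
-\overline a\in\partial_MH(\cdot,D^2u)\ \text{ a.e.},\qquad (m,-\overline a:D^2v)=\pair Gv\quad\forall v\in V.
\end{equation}
A \emph{VI solution} is a pair $(u,m)\in V\times L^2_+(\Omega)$ with $H[u]=F[m]$ and
\begin{equation}\label{eq:VI}
\pair G{v-u}\le(m,H[v]-H[u])\qquad\forall v\in V.
\end{equation}
Only the second definition prescribes the sign of $m$.

\subsection{Cordes coefficients}

Given $0<\underline\nu\le\overline\nu$ and $\varepsilon\in(0,1]$, let
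\[
\cC=\bigl\{b\in\Sym:\ \underline\nu I\le b\le\overline\nu I,\ \ \sqrt{d-1+\varepsilon}\,|b|\le\Tr b\bigr\}.
\]
The last inequality is the Cordes condition.
The set $\cC$ is compact and convex.

\begin{assumption}\label{ass}
The set $\Omega$ is convex, $a$ takes its values in $\cC$, and $\pair Gv\ge0$ for every nonnegative $v\in V$.
\end{assumption}

\subsection{Classical results}

Besides basic functional analysis and integration theory, we use the following four facts.

\begin{itemize}
\item[(HB)] \emph{Hahn--Banach theorem}~\cite[Theorem~III.5]{RS}.
Let $p$ be a real-valued convex function on a real vector space $X$.
A linear functional $\ell$ on a subspace, with $\ell\le p$ there, has a linear extension with $\ell\le p$ on $X$.

\item[(FP)] \emph{Kakutani--Fan--Glicksberg theorem}~\cite{Fan,Glicksberg}.
Let $\cB$ be a nonempty compact convex subset of a Hausdorff locally convex space.
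If $\Phi\colon\cB\rightrightarrows\cB$ has nonempty convex values and a closed graph, then $m\in\Phi(m)$ for some $m\in\cB$.

\item[(S)] \emph{Level sets of Sobolev functions}~\cite[Section~7.4]{GT}.
If $w\in H^1(\Omega)$, then $\nabla w=0$ a.e.\ on $\{w=0\}$.
If $w\in H^1_0(\Omega)$, then $w^+\in H^1_0(\Omega)$ and $\nabla w^+=\mathbf 1_{\{w>0\}}\nabla w$.

\item[(K)] \emph{The Laplacian on convex domains}~\cite{Kadlec}, \cite[Chapter~3]{Grisvard}.
If $\Omega$ is convex, then $\Delta\colon V\to L^2(\Omega)$ is bijective, and
\begin{equation}\label{eq:K}
\norm{D^2v}\le\norm{\Delta v},\qquad \norm v_{H^2}\le C_\Omega\norm{\Delta v}\qquad\forall v\in V,
\end{equation}
where $C_\Omega$ depends only on $d$ and $\diam\Omega$.
\end{itemize}

Under Assumption~\ref{ass} we set
\begin{equation}\label{eq:constants}
\kappa=\sqrt{1-\varepsilon}\in[0,1),\qquad C_*=\frac{C_\Omega}{\underline\nu(1-\kappa)},\qquad
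\cB=\bigl\{m\in L^2_+(\Omega):\norm m\le C_*\norm G_{V^*}\bigr\}.
\end{equation}

\section{Main results}\label{sec:main}

The four statements below are the main results of~\cite[Section~3]{SS25}, with the constants made explicit.

\subsection{Equivalence of the two formulations}

The first statement requires no ellipticity, no convexity of $\Omega$, and no sign condition on $G$.

\begin{theorem}[Equivalence]\label{thm:equiv}
A pair $(u,m)\in V\times L^2_+(\Omega)$ is a PDI solution if and only if it is a VI solution.
\end{theorem}

\begin{corollary}\label{cor:equiv}
Under Assumption~\ref{ass}, every PDI solution has $m\ge0$.
Hence the PDI solutions are exactly the VI solutions.
\end{corollary}

The theorem is proved in Section~\ref{sec:equiv} and the corollary in Section~\ref{sec:sign}.
When Assumption~\ref{ass} holds, we may thus speak simply of \emph{solutions}.

\subsection{Existence and uniqueness}

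\begin{theorem}[Existence]\label{thm:exist}
Let Assumption~\ref{ass} hold.
Let $F$ be completely continuous, meaning that $m_j\rightharpoonup m$ weakly in $L^2(\Omega)$ implies $F[m_j]\to F[m]$ strongly in $L^2(\Omega)$.
Then a solution $(u,m)\in V\times L^2_+(\Omega)$ exists.
Every solution satisfies
\begin{subequations}\label{eq:bounds}
\begin{align}
\norm m&\le C_*\norm G_{V^*},\label{eq:bound_m}\\
\norm u_{H^2}&\le C_*\Bigl(\sup_{n\in\cB}\norm{F[n]}+(\diam\Omega)^{d/2}\sup|f|\Bigr)<\infty.\label{eq:bound_u}
\end{align}
\end{subequations}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let Assumption~\ref{ass} hold.
If $(F[m_1]-F[m_2],m_1-m_2)>0$ for all distinct $m_1,m_2\in L^2_+(\Omega)$, then there is at most one solution.
\end{theorem}

Both theorems are proved in Section~\ref{sec:exist}.

\section{Equivalence of the two formulations}\label{sec:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
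If~\eqref{eq:PDI} holds, then $-\overline a:D^2(v-u)\le H[v]-H[u]$ for all $v\in V$.
Multiplying by $m\ge0$ and integrating gives~\eqref{eq:VI}.

Conversely, suppose that~\eqref{eq:VI} holds.
For $N\in\Sym$ and $W\in L^1(\Omega;\Sym)$, put
\[
h(x,N)=H(x,D^2u(x)+N)-H(x,D^2u(x)),\qquad p(W)=\int_\Omega h(x,W(x))\dx.
\]
Then $h(x,\cdot)$ is convex and $|h(x,N)|\le L|N|$.
So $p$ is convex and $|p(W)|\le L\norm W_{L^1}$.
Testing~\eqref{eq:VI} with $u+tv$, where $v\in V$ and $t>0$, gives
\[
\pair Gv\le\int_\Omega m\,\frac{h(x,tD^2v)}{t}\dx .
\]
The integrand is bounded in modulus by $Lm|D^2v|\in L^1(\Omega)$, and by convexity it decreases as $t\downarrow0$.
Its limit is at most $h(x,mD^2v)$.
Indeed, this is the value of the integrand at $t=m(x)$ if $m(x)>0$, and both quantities vanish if $m(x)=0$.
Dominated convergence yields
\begin{equation}\label{eq:dominated}
\pair Gv\le p(mD^2v)\qquad\forall v\in V.
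\end{equation}

If $mD^2v=0$, then~\eqref{eq:dominated} applied to $\pm v$ gives $\pair Gv=0$.
Thus $\ell(mD^2v)=\pair Gv$ defines a linear functional on the subspace $\{mD^2v:v\in V\}$ of $L^1(\Omega;\Sym)$, and $\ell\le p$ there.
Extend $\ell$ by~(HB).
Since $\ell\le p\le L\norm\cdot_{L^1}$, there is an $\overline a\in L^\infty(\Omega;\Sym)$ such that
\[
\ell(W)=-\int_\Omega\overline a:W\dx\le p(W)\qquad\forall W\in L^1(\Omega;\Sym).
\]
The choice $W=mD^2v$ gives the equation in~\eqref{eq:PDI}.
The choice $W=\mathbf 1_EN$, with $E\subset\Omega$ an arbitrary measurable set, shows that for each $N\in\Sym$ we have $-\overline a(x):N\le h(x,N)$ for a.e.\ $x$.
Outside a single null set, this holds for all $N$ with rational entries, and then for all $N$ by continuity.
This is the inclusion in~\eqref{eq:PDI}.
\end{proof}

\section{Elliptic operators under the Cordes condition}\label{sec:cordes}

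In this section $\Omega$ is convex.

\subsection{A comparison principle}

\begin{lemma}\label{lem:comparison}
If $z\in V$ and $\Delta z\le\kappa|D^2z|$, where $0\le\kappa<1$, then $z\ge0$.
\end{lemma}

\begin{proof}
Put $q=\kappa|D^2z|\in L^2_+(\Omega)$ and
\[
\mathcal K=\{\psi\in V: 0\le\Delta\psi\le q\}.
\]
This set is nonempty, closed and convex in $V$, and it is bounded by~\eqref{eq:K}.
The continuous convex function $\psi\mapsto\norm{\nabla(\psi-z)}^2$ therefore has a minimizer $\phi$ in $\mathcal K$.
With $w=\phi-z$, the optimality condition reads
\[
(w,\Delta\psi-\Delta\phi)=-(\nabla w,\nabla(\psi-\phi))\le0\qquad\forall\psi\in\mathcal K.
\]
By~(K), there is a $\psi\in\mathcal K$ with $\Delta\psi=q\mathbf 1_{\{w>0\}}$.
This choice gives
\[
(w^+,q-\Delta\phi)+(w^-,\Delta\phi)\le0 .
\]
Both integrands are nonnegative, so
\begin{equation}\label{eq:complementarity}
\Delta\phi=q\ \text{ on }\{w>0\},\qquad \Delta\phi=0\ \text{ on }\{w<0\}.
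\end{equation}
On $\{w>0\}$ we thus have $\Delta w=q-\Delta z\ge0$.
Hence $\norm{\nabla w^+}^2=-(\Delta w,w^+)\le0$, and so $w\le0$.

Applying~(S) to $w$ and then to its first derivatives gives $D^2\phi=D^2z$ on $\{w=0\}$.
On that set, therefore,
\[
0\le\Delta\phi\le\kappa|D^2\phi| .
\]
By~\eqref{eq:complementarity} the same inequalities hold on $\{w<0\}$, and so they hold a.e.\ in $\Omega$.
Now~\eqref{eq:K} gives $\norm{\Delta\phi}\le\kappa\norm{D^2\phi}\le\kappa\norm{\Delta\phi}$.
It follows that $\phi=0$ and $z=-w\ge0$.
\end{proof}

\subsection{The HJB solution operator}

The next lemma allows data that are only measurable in $x$, so that it also covers linear equations with discontinuous coefficients.
Maxima over $\cA$ remain measurable, because they are suprema over a countable dense subset.

\begin{lemma}\label{lem:HJB}
Let $a\colon\Omega\times\cA\to\cC$ and $f\colon\Omega\times\cA\to\R$ be bounded, measurable in $x$ and continuous in $\alpha$, and define $H$ by~\eqref{eq:H}.
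Then $H[\,\cdot\,]\colon V\to L^2(\Omega)$ is bijective.
For all $g_1,g_2\in L^2(\Omega)$ and $t\in[0,1]$, its inverse $U$ satisfies
\begin{itemize}
\item[\rm(i)] $\norm{U(g_1)-U(g_2)}_{H^2}\le C_*\norm{g_1-g_2}$;
\item[\rm(ii)] $U(g_1)\ge U(g_2)$ whenever $g_1\ge g_2$;
\item[\rm(iii)] $U(tg_1+(1-t)g_2)\ge tU(g_1)+(1-t)U(g_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=\Tr a/|a|^2$, a function of $(x,\alpha)$.
The eigenvalues of $a$ are at least $\underline\nu$, so $|a|^2\ge\underline\nu\Tr a$.
Together with the Cordes condition, this gives
\begin{equation}\label{eq:gamma}
0<\gamma\le\frac1{\underline\nu},\qquad |I-\gamma a|^2=d-\frac{(\Tr a)^2}{|a|^2}\le\kappa^2 .
\end{equation}

To prove surjectivity, fix $g\in L^2(\Omega)$ and define $T\colon V\to L^2(\Omega)$ by
\[
T[v]=\max_{\alpha\in\cA}\bigl\{(I-\gamma a):D^2v-\gamma(f+g)\bigr\}.
\]
By~\eqref{eq:gamma}, $|T[v_1]-T[v_2]|\le\kappa|D^2(v_1-v_2)|$.
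By~(K), the map $\Delta^{-1}T$ is then a contraction of $V$ in the equivalent norm $\norm{\Delta\,\cdot\,}$.
Its fixed point $u$ satisfies $T[u]=\Delta u$, that is,
\[
\max_{\alpha\in\cA}\gamma\,\bigl(-a:D^2u-f-g\bigr)=0 .
\]
Since $\gamma>0$, at almost every point the bracket is nonpositive for all $\alpha$ and zero for some $\alpha$.
Thus $H[u]=g$.

Next let $v_1,v_2\in V$, and put $g_i=H[v_i]$ and $z=v_1-v_2$.
At a given point $x$, choose an $\alpha$ attaining the maximum that defines $H(x,D^2v_1(x))$.
For this $\alpha$ we have $a:D^2z\le g_2-g_1$ at $x$.
Writing $\Delta z=(I-\gamma a):D^2z+\gamma\,a:D^2z$ and using~\eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:pointwise}
\Delta z\le\kappa|D^2z|+\underline\nu^{-1}(g_2-g_1)^+ .
\end{equation}
The control does not appear in~\eqref{eq:pointwise}, so it need not be chosen measurably.
Exchanging $v_1$ and $v_2$ shows that $|\Delta z|\le\kappa|D^2z|+\underline\nu^{-1}|g_1-g_2|$.
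By~\eqref{eq:K}, we get $(1-\kappa)\norm{\Delta z}\le\underline\nu^{-1}\norm{g_1-g_2}$, which proves injectivity and~(i).

If $g_1\ge g_2$, then~\eqref{eq:pointwise} and Lemma~\ref{lem:comparison} give $z\ge0$, which is~(ii).
Finally, convexity of $H$ gives $H[tv_1+(1-t)v_2]\le tg_1+(1-t)g_2$.
Applying $U$ to both sides and using~(ii) proves~(iii).
\end{proof}

\subsection{Nonnegativity of the density}\label{sec:sign}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Let $(u,m)$ and $\overline a$ satisfy~\eqref{eq:PDI}.
For a.e.\ $x$ and all $N\in\Sym$,
\[
-\overline a(x):N\le H(x,D^2u(x)+N)-H(x,D^2u(x))\le\max_{b\in\cC}\,(-b:N).
\]
So no hyperplane strictly separates $\overline a(x)$ from the compact convex set $\cC$, and $\overline a(x)\in\cC$.
Apply Lemma~\ref{lem:HJB} with a single control, $a=\overline a$ and $f=0$.
It provides a $v\in V$ with $-\overline a:D^2v=m^-$, and $v\ge0$ by comparison with the zero solution.
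Hence
\[
0\le\pair Gv=(m,m^-)=-\norm{m^-}^2 .
\]
Thus $m\ge0$, and Theorem~\ref{thm:equiv} gives the second assertion.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:exist}

Let Assumption~\ref{ass} hold, and let $U$ be the inverse of $H[\,\cdot\,]$.
By Corollary~\ref{cor:equiv}, it suffices to consider VI solutions.

\subsection{Densities as supergradients}

For $g\in L^2(\Omega)$, define $J(g)=\pair G{U(g)}$.
Since $G$ is nonnegative, Lemma~\ref{lem:HJB} shows that $J$ is nondecreasing, concave, and Lipschitz with constant $R=C_*\norm G_{V^*}$.
Its superdifferential $\partial^+J(g)$ is the convex set of all $m\in L^2(\Omega)$ such that
\begin{equation}\label{eq:super}
J(k)-J(g)\le(m,k-g)\qquad\forall k\in L^2(\Omega).
\end{equation}

\begin{lemma}\label{lem:J}
For every $g\in L^2(\Omega)$, the set $\partial^+J(g)$ is nonempty and contained in $\cB$.
A pair $(u,m)\in V\times L^2(\Omega)$ is a VI solution if and only if
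\begin{equation}\label{eq:fixed}
u=U(F[m]),\qquad m\in\partial^+J(F[m]).
\end{equation}
\end{lemma}

\begin{proof}
Apply~(HB) to the zero subspace and the convex function $p(k)=J(g)-J(g+k)$.
Since $p\le R\norm\cdot$, the resulting functional has the form $-(m,\cdot)$, and this $m$ satisfies~\eqref{eq:super}.

Now let $m$ be any element of $\partial^+J(g)$.
Taking $k=g+m^-$ and $k=g-m$ in~\eqref{eq:super} gives
\[
0\le J(g+m^-)-J(g)\le-\norm{m^-}^2,\qquad \norm m^2\le J(g)-J(g-m)\le R\norm m .
\]
Hence $m\in\cB$.

Finally, the equation $H[u]=F[m]$ means that $u=U(F[m])$.
In that case the bijective substitution $v=U(k)$ turns~\eqref{eq:VI} into~\eqref{eq:super} with $g=F[m]$.
As just shown,~\eqref{eq:super} also implies $m\ge0$.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The set $\cB$ is nonempty and convex, and it is compact and metrizable in the weak topology of $L^2(\Omega)$.
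By Lemma~\ref{lem:J}, the formula $\Phi(m)=\partial^+J(F[m])$ defines a map $\cB\rightrightarrows\cB$ with nonempty convex values.
To see that its graph is closed, let $m_j\rightharpoonup m$ and $n_j\rightharpoonup n$ in $\cB$, with $n_j\in\Phi(m_j)$.
Then $F[m_j]\to F[m]$ strongly, so for each $k\in L^2(\Omega)$ we may pass to the limit in
\[
J(k)-J(F[m_j])\le(n_j,k-F[m_j]).
\]
This gives $n\in\Phi(m)$.
By~(FP) there is an $m\in\Phi(m)$, and $(U(F[m]),m)$ is a solution by Lemma~\ref{lem:J}.

The same lemma shows that every solution has $m\in\cB$, which gives~\eqref{eq:bound_m}.
Since $U(H[0])=0$, Lemma~\ref{lem:HJB}(i) yields $\norm u_{H^2}\le C_*\norm{F[m]-H[0]}$.
We have $|H[0]|\le\sup|f|$ and $|\Omega|\le(\diam\Omega)^d$, so~\eqref{eq:bound_u} follows.
The supremum over $\cB$ is finite because $F$ maps the weakly compact metrizable set $\cB$ continuously into $L^2(\Omega)$ with its norm topology.
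\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $(u_1,m_1)$ and $(u_2,m_2)$ be solutions, and put $g_i=F[m_i]$.
By~\eqref{eq:super} and~\eqref{eq:fixed},
\[
(m_1,g_1-g_2)\le J(g_1)-J(g_2)\le(m_2,g_1-g_2).
\]
Thus $(F[m_1]-F[m_2],m_1-m_2)\le0$.
Both densities are nonnegative, so $m_1=m_2$.
Then $u_1=u_2$ by~\eqref{eq:fixed}.
\end{proof}

\begin{remark}
Continuity of $a$ and $f$ in $x$ was never used.
All statements of Section~\ref{sec:main} remain true for bounded data that are measurable in $x$ and continuous in $\alpha$.
Also, the linear comparison principle proved in~\cite[Appendix~A]{SS25} is the case of Lemma~\ref{lem:HJB}(ii) with a single control and $f=0$.
\end{remark}

\section*{Conclusion}

Under the Cordes condition, the system~\eqref{eq:formal} reduces to the inclusion $m\in\partial^+J(F[m])$ for a concave, nondecreasing, Lipschitz functional $J$ on $L^2(\Omega)$.
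This gives the existence theorem of Sales and Smears in full, with no approximation of the coefficients or the domain, no measurable selection theorem, and no solvability theory for the KFP equation.
The only elliptic regularity result needed is the $H^2$ theory of the Laplacian on convex domains.

\begin{thebibliography}{99}

\bibitem{AP}
P.~D.~S. Andrade and E.~A. Pimentel, \emph{Stationary fully nonlinear mean-field games}, J. Anal. Math., 145 (2021), pp.~335--356.

\bibitem{Campanato}
S.~Campanato, \emph{On the condition of nearness between operators}, Ann. Mat. Pura Appl. (4), 167 (1994), pp.~243--256.

\bibitem{CJK}
I.~Chowdhury, E.~R. Jakobsen and M.~Krupski, \emph{On fully nonlinear parabolic mean field games with nonlocal and local diffusions}, SIAM J. Math. Anal., 56 (2024), pp.~6302--6336.

\bibitem{Cordes}
H.~O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann., 131 (1956), pp.~278--312.

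\bibitem{Fan}
K.~Fan, \emph{Fixed-point and minimax theorems in locally convex topological linear spaces}, Proc. Nat. Acad. Sci. U.S.A., 38 (1952), pp.~121--126.

\bibitem{FV}
W.~H. Fleming and D.~Vermes, \emph{Convex duality approach to the optimal control of diffusions}, SIAM J. Control Optim., 27 (1989), pp.~1136--1155.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Glicksberg}
I.~L. Glicksberg, \emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc. Amer. Math. Soc., 3 (1952), pp.~170--174.

\bibitem{Grisvard}
P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, SIAM, Philadelphia, 2011.

\bibitem{Gustafsson}
B.~Gustafsson, \emph{A simple proof of the regularity theorem for the variational inequality of the obstacle problem}, Nonlinear Anal., 10 (1986), pp.~1487--1490.

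\bibitem{HMC}
M.~Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst., 6 (2006), pp.~221--251.

\bibitem{Kadlec}
J.~Kadlec, \emph{On the regularity of the solution of the Poisson problem on a domain with boundary locally similar to the boundary of a convex open set} (in Russian), Czechoslovak Math. J., 14 (1964), pp.~386--393.

\bibitem{Lacker}
D.~Lacker, \emph{Mean field games via controlled martingale problems: existence of Markovian equilibria}, Stochastic Process. Appl., 125 (2015), pp.~2856--2894.

\bibitem{LL}
J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math., 2 (2007), pp.~229--260.

\bibitem{OS24}
Y.~A.~P. Osborne and I.~Smears, \emph{Analysis and numerical approximation of stationary second-order mean field game partial differential inclusions}, SIAM J. Numer. Anal., 62 (2024), pp.~138--166.

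\bibitem{OS25}
Y.~A.~P. Osborne and I.~Smears, \emph{Regularization of stationary second-order mean field game partial differential inclusions}, SIAM J. Math. Anal., 57 (2025), pp.~5189--5215.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, New York, 1980.

\bibitem{Rockafellar}
R.~T. Rockafellar, \emph{Integrals which are convex functionals, II}, Pacific J. Math., 39 (1971), pp.~439--469.

\bibitem{SS25}
T.~Sales and I.~Smears, \emph{Fully nonlinear second-order mean field games with nondifferentiable Hamiltonians}, arXiv:2511.12780, 2025.

\bibitem{SS26}
T.~Sales and I.~Smears, \emph{Viscosity-variational inequality solutions of fully nonlinear second-order stationary mean field games with nonseparable and nondifferentiable Hamiltonians}, arXiv:2611.08201, 2026.

\bibitem{SmS}
I.~Smears and E.~S\"uli, \emph{Discontinuous Galerkin finite element approximation of Hamilton--Jacobi--Bellman equations with Cordes coefficients}, SIAM J. Numer. Anal., 52 (2014), pp.~993--1016.

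\bibitem{Sprekeler}
T.~Sprekeler, \emph{A Cordes framework for stationary Fokker--Planck--Kolmogorov equations}, arXiv:2601.14548, 2026.

\bibitem{SSZ}
T.~Sprekeler, E.~S\"uli and Z.~Zhang, \emph{Finite element approximation of stationary Fokker--Planck--Kolmogorov equations with application to periodic numerical homogenization}, SIAM J. Numer. Anal., 63 (2025).

\end{thebibliography}

\end{document}
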